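\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp constant in the $A_p$ theorem]{The sharp constant in the $A_p$ theorem for the Hilbert and Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\neq 2$ we show that the largest norm of the Hilbert transform on $L^p(w)$, over all weights with Poisson $A_p$ characteristic at most $c$, equals $(\kappa_p+o(1))c^{\max\{1,1/(p-1)\}}$ as $c\to\infty$. We identify $\kappa_p$ by means of an obstacle problem in the half-plane. The same constant is optimal for each Riesz transform in every dimension, and $\kappa_p=2ep/\pi+O(\log p)$ for large $p$.
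\end{abstract}

\maketitle

\section{Introduction}
Two questions have accompanied the theory of singular integrals from its beginning: on which spaces is a given operator bounded, and how large is its norm there? For the Hilbert transform on $L^p$ both have complete answers. Pichorides \cite{Pi} proved that the norm is $\cot(\pi/2p^*)$, where $p^*=\max\{p,p'\}$, and Iwaniec and Martin \cite{IM} showed that each Riesz transform has the same norm (see also \cite{BW}). In weighted spaces the first question was settled by Hunt, Muckenhoupt and Wheeden \cite{HMW}. The second led to the $A_p$ theorem \cite{Pe,Hy}, which bounds the norm by a multiple of the $A_p$ characteristic raised to the optimal power
$$\beta=\max\{1,1/(p-1)\}.$$
This paper concerns the constant in front of that power. We first recall the corresponding results for the maximal operators by which singular integrals are usually controlled.

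\smallskip

\emph{Maximal operators.} Let $M$ be the dyadic maximal operator. Buckley \cite{Bu} found the optimal power of the characteristic in the weighted bound for $M$, and Os\k ekowski \cite{Os} obtained the exact norm.

\begin{theorem}[\cite{Os}]\label{old}
For $1<p<\infty$ and $c\geq1$, the supremum of $\|M\|_{L^p(w)\to L^p(w)}$ over the weights with dyadic $A_p$ characteristic at most $c$ equals $p/(p-1-d)$, where $d\in[0,p-1)$ solves $c(1+d)(p-1-d)^{p-1}=(p-1)^{p-1}$.
\end{theorem}

As $c\to\infty$, this norm is asymptotic to $p'(pc)^{1/(p-1)}$. Ga\l\k azka, Jiao, Os\k ekowski and Wu \cite{GJOW} recently extended Theorem \ref{old} to the multilinear maximal operator. They combine a sharp testing estimate, proved with a Bellman function, with a Carleson embedding. Our aim is to carry this scheme over to operators with cancellation.

\smallskip

\emph{Singular integrals.} Let $T$ be the conjugate function operator on the circle $\mathbb T$, the Hilbert transform on $\R$, or a Riesz transform $R_j$ on $\R^n$. The characteristic adapted to these operators is the Poisson one,
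$$[w]_p=\sup\,\mathcal Pw\cdot(\mathcal P\sigma)^{p-1},\qquad \sigma=w^{1-p'},$$
where $\mathcal P$ is the harmonic extension and the supremum is over the disc or the upper half-space. Petermichl and Wittwer \cite{PW} proved the linear bound in $[w]_2$ on the circle, and Domelevo, Petermichl and Wittwer \cite{DPW} proved it for the Riesz transforms with a dimension-free constant. For all $p$, Domelevo, Petermichl and \v Skreb \cite{DPS} obtained the dimension-free estimate $\|T\|_{L^p(w)\to L^p(w)}\leq C_p[w]_p^\beta$. These works do not identify the optimal constants.

To state our result we need a parameter. Let $1<p<2$ and $a>0$. Consider the continuous subharmonic functions $v$ on $\HH=\{z=x+iy:x>0\}$ which are bounded from above and satisfy
$$v(z)\leq x^{1-p}\quad\text{in }\HH,\qquad \limsup_{z\to iy}v(z)\leq a(1-|y|^p)^{-1/p'}\quad\text{for }|y|<1.$$
Their upper envelope $u_a$ is the solution of a classical obstacle problem. We will see that there is exactly one number $a=a_p$ for which
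\begin{equation}\label{defa}
\partial_xu_a(0)=0.
\end{equation}
Put
\begin{equation}\label{defk}
\kappa_p=\kappa_{p'}=p'(p-1)^{1/p}a_p^{1/(p-1)},\qquad 1<p<2.
\end{equation}

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\neq2$, and $r=\min\{p,p'\}$. If $[w]_p\leq c$, then
\begin{equation}\label{upper}
\|T\|_{L^p(w)\to L^p(w)}\leq\kappa_pc^\beta+C_pc^{\beta(1+r)/3},
\end{equation}
where $C_p$ depends only on $p$. The number $\kappa_p$ cannot be decreased for any of the operators $T$: given $\e>0$ and $c\geq c_0(p,\e)$, there is a smooth weight with $[w]_p\leq c$ and
\begin{equation}\label{lower}
\|T\|_{L^p(w)\to L^p(w)}\geq(\kappa_p-\e)c^\beta.
\end{equation}
\end{theorem}

Since $(1+r)/3<1$, the last term in \eqref{upper} is of lower order. Thus the worst weighted norm is $(\kappa_p+o(1))c^\beta$, uniformly in the dimension. In contrast with Theorem \ref{old}, this is an asymptotic statement: we do not find the norm for a fixed $c$. Our argument also leaves out $p=2$, for a reason explained in the last section.

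We have no closed formula for $\kappa_p$, but its growth can be computed.

\begin{theorem}\label{size}
We have $\kappa_p\geq\frac{2e}{\pi}(p-2)$ for all $p>2$, and
$$\kappa_p=\frac{2e}{\pi}\,p+O(\log p)\qquad\text{as }p\to\infty.$$
\end{theorem}

So $\kappa_p$ is asymptotically $e$ times the constant of Pichorides. The same factor $e=\lim_{p\to1}p^{1/(p-1)}$ separates the weighted and the unweighted constants in Theorem \ref{old}.

The proof of \eqref{upper} uses a Bellman function obtained by integrating a family of simple supermartingales built from $u_{a_p}$. This is an instance of the integration method of \cite{Os1}. For \eqref{lower} we use a random weight modelled on the Az\'ema--Yor martingales \cite{AY}, and pass to the circle by Poletsky's theorem on analytic discs. Plurisubharmonic functions have long served to find unweighted sharp constants; see \cite{HV}.

Section 2 studies the obstacle problem and the Bellman function. Sections 3 and 4 contain the proofs of \eqref{upper} and \eqref{lower}, and Section 5 that of Theorem \ref{size}. Section 6 explains informally where the obstacle problem comes from.

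Since $T^*=-T$ and $[\sigma]_{p'}=[w]_p^{p'-1}$, Theorem \ref{main} for $p$ is equivalent to the same theorem for $p'$. From now on, therefore,
$$1<p<2,\qquad q=p'.$$
It suffices to consider real-valued functions.

\section{The obstacle problem and a special function}
Write $\psi(z)=x^{1-p}$ and $g(y)=(1-|y|^p)_+^{-1/q}$, so that $g=\infty$ outside $(-1,1)$. We will also need truncated boundary data. For $a>0$ and $2a\leq L\leq\infty$, let $\mathcal S(a,L)$ consist of the continuous subharmonic functions $v\leq\psi$ on $\HH$ which are bounded from above and satisfy
$$\limsup_{z\to iy}v(z)\leq\min\{ag(y),L\},\qquad y\in\R.$$
Let $u_{a,L}$ be the upper envelope of this class. Then $u_{a,\infty}=u_a$. Each member of $\mathcal S(a,\infty)$ belongs to $\mathcal S(a,L)$ for some finite $L$, so $u_{a,L}\uparrow u_a$ as $L\to\infty$.

\begin{lemma}\label{reg}
Let $u=u_{a,L}$ and $D=\{z\in\HH:u(z)<\psi(z)\}$.
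\begin{itemize}
\item[(i)] We have $0\leq u\leq\min\{\psi,L\}$. The function $u$ is subharmonic, locally of class $C^{1,1}$ with $|D^2u|\leq Cx^{-1-p}$, and harmonic in $D$. It has the limit $\min\{ag(y),L\}$ at each point $iy$ where this number is finite.
\item[(ii)] $u=\psi$ for $x\geq x_a:=(p/a)^{q-1}$. If $L=\infty$, then $u=\psi$ also for $|y|\geq1+C_0x$.
\item[(iii)] There is a number $b=b(a,L)$ such that, in a half-disc centered at $0$, the function $u$ is harmonic and $|\nabla u(z)-(b,0)|\leq C|z|^{p-1}$. The radius and $C$ can be chosen independently of $L$ and locally uniformly in $a$.
\item[(iv)] If $L=\infty$, then $|\nabla u(z)|\leq C(1-|y|)^{-p}$ for $|y|<1$ and $x\leq c_1(1-|y|)$.
\end{itemize}
The positive constants $C$, $C_0$, $c_1$ depend only on $p$ and $a$.
\end{lemma}

\begin{proof}
The class $\mathcal S(a,L)$ contains $0$. It is stable under taking maxima and under replacing a function, inside a disc, by the solution of the obstacle problem with the same boundary values. By Perron's method, $u$ is locally a solution of the obstacle problem. The interior assertions of (i) are then the classical regularity theorem \cite{Ca,Fr}, applied in discs of radius $x/2$.

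If $L<\infty$, the maximum principle bounds $u$ by the Poisson integral of the bounded continuous function $\min\{ag,L\}$. In the other direction, if $\gamma<\min\{ag(\eta),L\}$, then $\gamma-M\re\sqrt{z-i\eta}$ belongs to $\mathcal S(a,L)$ for large $M$. This proves (i), except for the upper bound at the boundary when $L=\infty$.

Let $|\eta|<1$ and $d=1-|\eta|$. In the half-disc of radius $d/2$ centered at $i\eta$, the function $u$ is majorized by the harmonic function equal to $ag$ on the diameter and to $\psi$ on the arc. Note that $\psi$ is integrable over the arc, because $p<2$. This gives the missing boundary estimate. Since $g\leq Cd^{-1/q}\leq Cd^{1-p}$ on the diameter, it also gives $u\leq Cd^{1-p}$ in the half-disc of radius $d/4$. Hence $u<\psi$, and $u$ is harmonic, in a half-disc of radius comparable to $d$.

The function $g$ is of class $C^{1,p-1}$, and its scale-invariant norm on the diameter is $O(d^{-1/q})$. The boundary Schauder estimate \cite[Section 8.11]{GT} now yields (iv). For $\eta=0$ it yields (iii), because $g'(0)=0$ and $ag\leq2a\leq L$ on $[-1/2,1/2]$.

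It remains to prove (ii). If $x_0\geq x_a$, the affine function tangent to $\psi$ along $x=x_0$ has boundary value $px_0^{1-p}\leq a$, so it belongs to $\mathcal S(a,L)$. This gives the first assertion. For the second, choose $\gamma\in(0,p-1)$ so small that
$$\gamma(1-\sqrt\xi)^2\leq\xi^{1-p}-p+(p-1)\xi,\qquad\xi>0.$$
Given $z_0=x_0+iy_0\in\HH$, put $\zeta=(z-iy_0)/x_0$ and
$$v(z)=x_0^{1-p}\re\big[p-(p-1)\zeta+\gamma(1+\zeta-2\sqrt\zeta)\big].$$
Since $\re\sqrt\zeta\geq\sqrt{\re\zeta}$, this harmonic function is bounded from above and satisfies $v\leq\psi$, with equality at $z_0$. Moreover, $v(iy)\leq0$ for $|y-y_0|\geq C_0x_0$, where $C_0=(p+\gamma)^2/(2\gamma^2)$. Thus $v\in\mathcal S(a,\infty)$ if $|y_0|\geq1+C_0x_0$.
\end{proof}

Next we justify the definition \eqref{defa}.

\begin{lemma}\label{root}
We have $b(a,L)\to b(a,\infty)$ as $L\to\infty$. The function $a\mapsto b(a,\infty)/a$ is continuous and strictly decreasing, and it has a zero $a_p$. With $\e=p-1$,
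\begin{equation}\label{alow}
a_p^{1/\e}\geq\frac2\pi\,\e^{-1/p}\Big(\frac p{1+\e/q}\Big)^q.
\end{equation}
\end{lemma}

\begin{proof}
For $a<a'$ we have $u_a\leq u_{a'}\leq(a'/a)u_a$. By Lemma \ref{reg}(iii), $u_{a,L}(x)=a+b(a,L)x+O(x^p)$ for small real $x$, with a uniform error. This gives the convergence and the continuity.

The function $h=(a'/a)u_a-u_{a'}$ is nonnegative, superharmonic in $\{u_a<\psi\}$, and vanishes on the axis near $0$. Suppose that $\partial_xh(0)=0$. By Hopf's lemma and the minimum principle, $h$ vanishes on a component of $\{u_a<\psi\}$. This component is bounded, so it has a boundary point in $\HH$. At that point $u_{a'}=(a'/a)\psi>\psi$, which is impossible. Hence $\partial_xh(0)>0$, which is the strict monotonicity.

In the half-disc of radius $\rho\leq1/2$ centered at $0$, the function $u_a/a$ is majorized by the harmonic function equal to $g$ on the diameter and to $\psi/a$ on the arc. The two functions agree at $0$. The derivative of the second one there is
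$$-\frac{4}{\pi\rho}+O(\rho^{p-1})+O(\rho^{-p}/a).$$
Taking $\rho$ small and then $a$ large, we get $b(a,\infty)<0$.

Finally, let $k$ be the Poisson integral of $\min\{|y|^p,\e\}$. Then
$$\partial_xk(0)=\frac1\pi\int_\R\min\{|y|^p,\e\}\,\frac{dy}{y^2}=\frac2\pi\,q\,\e^{1/q}.$$
The function $v=a\big(1+k/q-\frac2\pi\e^{1/q}x\big)$ has boundary values at most $ag$, and $v(0)=a$, $\partial_xv(0)=0$. A line $s-tx$ with $s,t>0$ lies below $x^{-\e}$ if and only if $s^pt^{-\e}\leq p^p\e^{-\e}$. Since $k\leq\e$, it follows that $v\leq\psi$ when $a^{1/\e}$ equals the right-hand side of \eqref{alow}. For this $a$ we have $v\leq u_a$, and so $b(a,\infty)\geq0$.
\end{proof}

For the rest of this section let $a=a_p$, $u=u_{a_p}$ and $S=(p-1)a_p^q$. Thus $\kappa_p=qS^{1/p}$. Our Bellman function is defined for $z\in\HH$ and $0<w\leq x^{1-p}$ by
$$U(z,w)=p\int_0^\infty\Big[\min\big\{w\lambda^{p-1},u(z/\lambda)\big\}-a\Big]d\lambda.$$
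By \eqref{defa} and Lemma \ref{reg}(iii), the integrand is $O(\lambda^{-p})$ at infinity, so the integral converges. We will use the following elementary identity, valid for all $a,w>0$, $y\in\R$ and $R^p\geq(a/w)^q$:
\begin{equation}\label{ident}
\int_0^{R^p+|y|^p}\min\big\{w,a(\mu-|y|^p)_+^{-1/q}\big\}d\mu=w|y|^p+paR-(p-1)a^qw^{1-q}.
\end{equation}

\begin{lemma}\label{approx}
On the domain of $U$ we have
$$\big|U(z,w)-w|y|^p+Sw^{1-q}\big|\leq C_p\,x^{2-p}|z|^{p-1}.$$
\end{lemma}

\begin{proof}
Substitute $\mu=\lambda^p$ in \eqref{ident} and let $R\to\infty$. Since $(R^p+|y|^p)^{1/p}-R\to0$, we obtain
$$p\int_0^\infty\Big[\min\big\{w\lambda^{p-1},ag(y/\lambda)\big\}-a\Big]d\lambda=w|y|^p-Sw^{1-q}.$$
So we must integrate the absolute difference $\Delta(\lambda)$ of the two minima. Let $C_1=\max\{C_0,1/c_1\}$, and let $C_2$ be a large constant. There are four ranges.

If $\lambda\leq|y|-C_1x$, then $u(z/\lambda)=(\lambda/x)^{p-1}\geq w\lambda^{p-1}$ by Lemma \ref{reg}(ii), and $g(y/\lambda)=\infty$. Hence $\Delta=0$.

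If $|\lambda-|y||\leq C_1x$, then $\Delta\leq w\lambda^{p-1}\leq C(|z|/x)^{p-1}$. This range contributes at most $Cx^{2-p}|z|^{p-1}$.

If $|y|+C_1x\leq\lambda\leq C_2|z|$, then Lemma \ref{reg}(iv) gives
$$\Delta\leq|u(z/\lambda)-u(iy/\lambda)|\leq Cx\lambda^{p-1}(\lambda-|y|)^{-p}.$$
The contribution is again at most $Cx^{2-p}|z|^{p-1}$.

If $\lambda\geq C_2|z|$, then $\Delta\leq Cx|z|^{p-1}\lambda^{-p}$ by Lemma \ref{reg}(iii) and \eqref{defa}. The contribution is at most $Cx\leq Cx^{2-p}|z|^{p-1}$.
\end{proof}

Recall that a continuous martingale $Z=X+iY$ is \emph{conformal} if $\langle X\rangle=\langle Y\rangle$ and $\langle X,Y\rangle=0$.

\begin{lemma}\label{super}
Let $Z$ be a bounded conformal martingale with values in $\HH$. Let $W$ be a continuous martingale, bounded and bounded away from zero, such that $0<W\leq\psi(Z)$. Then $U(Z,W)$ is a bounded supermartingale.
\end{lemma}

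\begin{proof}
Let $\Phi$ be a convex $C^2$ function which vanishes in a neighborhood of $(-\infty,0]$ and satisfies $\Phi(s)\leq s_+$. The function $w-\Phi(w-u(z))$ is of class $C^2$ near every point with $w\leq\psi(z)$. Indeed, either $z\in D$ and $u$ is harmonic near $z$, or $w-u(z)\leq0$ and the second term vanishes nearby. By It\^o's formula, $W-\Phi(W-u(Z))$ is a supermartingale. Letting $\Phi(s)\to s_+$, we see that so is $\min\{W,u(Z)\}$.

Apply this to the pair $(Z/\lambda,W\lambda^{p-1})$, which satisfies the same assumptions, and integrate in $\lambda$. Fubini's theorem applies, because the integrand in the definition of $U$ is bounded by a constant multiple of $\min\{1,\lambda^{-p}\}$.
\end{proof}

\section{Proof of \eqref{upper}}
Let $B$ be a Brownian motion in $\R^{2d}$ with its augmented filtration $(\F_t)$, and let $J$ be an orthogonal matrix with $J^2=-I$. The conjugate of a martingale $M=M_0+\int h\cdot dB$ is $\widetilde M=\int Jh\cdot dB$. The process $M+i\widetilde M$ is conformal.

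\begin{theorem}\label{mart}
Let $W>0$ be a random variable such that $W$ and $\sigma=W^{1-q}$ are integrable. Put $W_t=\E(W|\F_t)$ and $\Sigma_t=\E(\sigma|\F_t)$, and assume that $W_t^{q-1}\Sigma_t\leq A$ for all $t$. If $f$ is bounded and $X_t=\E(f|\F_t)$, then
$$\|\widetilde X_\infty\|_{L^p(W)}\leq\big(\kappa_pA+C_pA^{(1+p)/3}\big)\|f\|_{L^p(W)}.$$
\end{theorem}

\begin{proof}
By Jensen's inequality, $W_t^{1-q}\leq\Sigma_t$; in particular $A\geq1$. We may assume that $f\neq0$ and $\E\sigma=1$. The symbols $\PP^\sigma$ and $\E^\sigma$ refer to the measure $\sigma\,d\PP$, and a star denotes the running supremum of the absolute value.

\smallskip

\emph{Step 1. Stopping times.} The processes
$$\varphi_t=X_t/\Sigma_t,\qquad \chi_t=\E(|f|\,|\F_t)/\Sigma_t$$
are $\PP^\sigma$-martingales, and $|\varphi|\leq\chi$. Since $\sigma^{1-p}=W$, Doob's inequality gives
\begin{equation}\label{doob}
\|\chi^*_\infty\|_{L^p(\sigma)}\leq q\|f\|_{L^p(W)}.
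\end{equation}
Fix $\delta\in(0,1]$. Put $\tau_0=0$, $m_k=\chi^*_{\tau_k}$ and
$$\tau_{k+1}=\inf\{t>\tau_k:|\varphi_t-\varphi_{\tau_k}|\geq\delta m_k\}.$$
Since $m_k\geq\chi_0>0$, we have $\tau_k\to\infty$. We claim that
\begin{equation}\label{count}
\E^\sigma\big(\#\{j\geq k:\tau_j<\infty\}\,\big|\,\F_{\tau_k}\big)\leq10\delta^{-2}.
\end{equation}
Let $\Lambda<\infty$ be the best bound, uniform in $k$, when only the indices $j$ below some fixed integer are counted. Let $\theta$ be the first time after $\tau_k$ at which $\chi$ reaches $2m_k$. On $[\tau_k,\theta]$ we have $|\varphi|\leq2m_k$. By orthogonality of increments, the conditional expectation of the number of finite $\tau_j\leq\theta$ with $j>k$ is at most $4\delta^{-2}$. Also, the conditional probability that $\theta<\infty$ is at most $1/2$. Hence $\Lambda\leq1+4\delta^{-2}+\Lambda/2$, and \eqref{count} follows.

Summing by parts, we deduce from \eqref{count} that
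\begin{equation}\label{carl}
\E^\sigma\sum_kG_{\tau_k}1_{\{\tau_k<\infty\}}\leq10\delta^{-2}\,\E^\sigma G_\infty
\end{equation}
for every nonnegative, nondecreasing adapted process $G$.

\smallskip

\emph{Step 2. Reduction to positive martingales.} Let $\epsilon_k=\pm1$ be such that $\epsilon_k\varphi_{\tau_k}\geq0$. Define $N^1$ and $N^2$, both starting from $0$, by
$$dN^2=\epsilon_km_k\,d\widetilde\Sigma\quad\text{on }[\tau_k,\tau_{k+1}],\qquad N^1=\widetilde X+2\delta N^2.$$
Let $N$ be either of these processes. On $[\tau_k,\tau_{k+1}]$ put
$$X^k=\epsilon_kX+2\delta m_k\Sigma\quad\text{if }N=N^1,\qquad X^k=m_k\Sigma\quad\text{if }N=N^2.$$
In both cases $X^k+iN$ is conformal on this interval, and
$$0<X^k\leq\gamma m_k\Sigma,\qquad\gamma=1+3\delta.$$

\smallskip

\emph{Step 3. The main estimate.} Fix an integer $n$. Let $\vartheta$ be the minimum of $n$, $\tau_n$ and the first time at which one of $|N^1_t|$, $|N^2_t|$, $W_t$, $1/W_t$, $\Sigma_t$, $\chi_t$ exceeds $n$. Put $t_k=\tau_k\wedge\vartheta$. On the event $\{\tau_k<\vartheta\}$ and the interval $[t_k,t_{k+1}]$, consider
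$$Z=(X^k+iN)/(\gamma Am_k).$$
We have $\re Z_t\leq\Sigma_t/A\leq W_t^{1-q}$, that is, $W_t\leq\psi(Z_t)$. So Lemma \ref{super} applies. By Lemma \ref{approx},
$$(\gamma Am_k)^pU(Z_t,W_t)=W_t|N_t|^p-S(\gamma Am_k)^pW_t^{1-q}+R_k(t),$$
where
$$|R_k(t)|\leq C(Am_k)^{p-1}(X^k_t)^{2-p}|X^k_t+iN_t|^{p-1}\leq CA^{p-1}\Sigma_tG_t$$
and
$$G_t=(\chi_t^*)^p+\chi^*_t(\xi_t^*)^{p-1},\qquad\xi_t=N_{t\wedge\vartheta}/\Sigma_t.$$
We write the supermartingale inequality between $t_k$ and $t_{k+1}$ and sum over $k$. The terms $W_t|N_t|^p$ telescope. Since $(m_k)$ is nondecreasing,
$$\sum_km_k^p\big(W_{t_{k+1}}^{1-q}-W_{t_k}^{1-q}\big)\leq(\chi_\vartheta^*)^pW_\vartheta^{1-q}\leq(\chi_\vartheta^*)^p\Sigma_\vartheta.$$
The remainders are evaluated at $\vartheta$ and at the times $\tau_k<\vartheta$, at most twice at each. Thus \eqref{carl} gives
\begin{equation}\label{key}
\E W|N_\vartheta|^p\leq S(\gamma A)^p\,\E^\sigma(\chi^*_\infty)^p+C\delta^{-2}A^{p-1}\,\E^\sigma G_\infty.
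\end{equation}

\smallskip

\emph{Step 4. Conclusion.} The process $\xi$ is the $\PP^\sigma$-martingale with terminal value $N_\vartheta/\sigma$. Hence $\|\xi_\infty^*\|_{L^p(\sigma)}\leq q\|N_\vartheta\|_{L^p(W)}$. By \eqref{key} and H\"older's inequality, the finite number $s=\|N_\vartheta\|_{L^p(W)}/\|\chi^*_\infty\|_{L^p(\sigma)}$ satisfies
$$s^p\leq S(\gamma A)^p+C\delta^{-2}A^{p-1}(1+s^{p-1}).$$
If $s\geq\max\{1,S^{1/p}\gamma A\}$, we divide by $s^{p-1}$. In all cases we get
$$s\leq S^{1/p}\gamma A+C\delta^{-2}A^{p-1}.$$
Since $\widetilde X=N^1-2\delta N^2$, it follows from \eqref{doob} that
$$\|\widetilde X_\vartheta\|_{L^p(W)}\leq q(1+2\delta)\big(S^{1/p}(1+3\delta)A+C\delta^{-2}A^{p-1}\big)\|f\|_{L^p(W)}.$$
Take $\delta=A^{-(2-p)/3}$, let $n\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Put $A=c^{q-1}=c^\beta$. On the circle, apply Theorem \ref{mart} to a smooth $f$ and to $w$, both evaluated at the point where planar Brownian motion, started at $0$, leaves the disc. Then $\widetilde X_\infty$ is the value of $Tf$ at that point.

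On $\R^n$ we use the representation of Gundy and Varopoulos \cite{GV}. Run a Brownian motion in $\R^{n+1}$ from $(x,h)$ until it hits $\R^n$, at a point $\omega$. Add $n-1$ independent coordinates. Let $J$ rotate the plane spanned by $e_j$ and $e_{n+1}$ by a right angle, and map the other horizontal directions to the new ones.

Let $f,\phi\in C_c^\infty(\R^n)$, denote their harmonic extensions by the same letters, and let $X$ be the martingale generated by $f(\omega)$. For a suitable orientation of the rotation,
$$\int_{\R^n}\E_{(x,h)}\big[\widetilde X_\infty\phi(\omega)\big]dx=2\int_0^\infty\!\!\int_{\R^n}\min\{t,h\}\,(\partial_jf\,\partial_t\phi-\partial_tf\,\partial_j\phi)\,dx\,dt.$$
By Plancherel's theorem, the right-hand side tends to $\int\phi\,R_jf$ as $h\to\infty$. If $x$ is distributed according to Lebesgue measure, so is $\omega$. Hence, by Theorem \ref{mart} and H\"older's inequality, the absolute value of the left-hand side is at most
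$$\big(\kappa_pA+C_pA^{(1+p)/3}\big)\|f\|_{L^p(w)}\|\phi\|_{L^q(\sigma)}.$$
The case $n=1$ is the Hilbert transform.
\end{proof}

\section{On the sharpness of the constant}
We first construct a random weight which shows that $S$ is optimal in a testing inequality. We then turn this example into a lower bound for $T$.

\subsection{An almost extremal weight}
Let $Z=X+iY$ be a planar Brownian motion started at $1$.

\begin{lemma}\label{block}
Let $0<a<a_p$. There are an integrable stopping time $\tau$ and a positive $\F_\tau$-measurable variable $W$ such that, with $\Gamma=\{X_\tau=0\}$:
\begin{itemize}
\item[(a)] $X$ is nonnegative and bounded on $[0,\tau]$, the variables $W$ and $1/W$ are bounded, and $0<\PP(\Gamma)<1$;
\item[(b)] $W=X_\tau^{1-p}$ on $\Gamma^c$, and $\E(W|\F_t)\leq X_t^{1-p}$ for $t\leq\tau$;
\item[(c)] $\E[W|Y_\tau|^p;\Gamma]\geq(p-1)a^q\,\E[W^{1-q};\Gamma]$.
\end{itemize}
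\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} By Lemma \ref{root}, there is a finite $L$ with $b=b(a,L)>0$. Let $u=u_{a,L}$ and $x_L=L^{1-q}$. By Lemma \ref{reg},
$$\{0<x<x_L\}\subset D\subset\{0<x<x_a\}.$$
The function $u^\lambda(z)=\lambda^{1-p}u(z/\lambda)$ is the envelope for the same obstacle $\psi$ and the boundary data
$$\min\{a(\lambda^p-|y|^p)_+^{-1/q},L\lambda^{1-p}\}.$$
Hence $u^\lambda$ is nonincreasing in $\lambda$, and the sets $\lambda D=\{u^\lambda<\psi\}$ are nondecreasing.

Fix $\lambda_0>1/x_L$, a large number $R$ and a large integer $n$. For $0\leq j\leq n$ put $\lambda_j=\lambda_0(R/\lambda_0)^{j/n}$, and let $\tau_j$ be the exit time of $Z$ from $\lambda_jD$. Set $\tau=\tau_n$. Let $\nu$ be the first $j$ with $X_{\tau_j}=0$, and put $\nu=n$ if there is no such $j$. Define
$$W=u^{\lambda_\nu}(Z_\tau).$$
On $\Gamma$ we have $aR^{1-p}\leq W\leq L\lambda_0^{1-p}$. On $\Gamma^c$ we have $W=\psi(Z_\tau)$ and $x_LR\leq X_\tau\leq x_aR$. Since $\E X_\tau=1$, we get
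\begin{equation}\label{surv}
0<\PP(\Gamma^c)\leq1/(x_LR),
\end{equation}
and (a) follows.

\smallskip

\emph{Step 2. An approximate martingale.} Fix $k\leq n$ and put
$$V_j=u^{\lambda_{k\vee(\nu\wedge j)}}(Z_{\tau_j}),\qquad k\leq j\leq n.$$
The function $u^\lambda$ is bounded and harmonic in $\lambda D$. Hence $\E V_k=u^{\lambda_k}(1)$. If $X_{\tau_j}=0$, then $V_{j+1}=V_j$. If $X_{\tau_j}>0$, then $V_j=\psi(Z_{\tau_j})$ and
$$V_j-\E(V_{j+1}|\F_{\tau_j})=(\psi-u^{\lambda_{j+1}})(Z_{\tau_j})\geq0.$$
Thus $V$ is a supermartingale. Taking $k=0$, we get $\E(W|\F_t)\leq u^{\lambda_j}(Z_t)\leq\psi(Z_t)$ for $\tau_{j-1}\leq t<\tau_j$, where $\tau_{-1}=0$. This proves (b).

Suppose again that $X_{\tau_j}>0$. The nonnegative function $\psi-u$ vanishes at $Z_{\tau_j}/\lambda_j$, and so does its gradient. Its second derivatives are bounded on $\{x\geq x_L/2\}$. For large $n$, the above difference is therefore at most $C_Rn^{-2}|Z_{\tau_j}|^2$. Now $\E|Z_{\tau_j}|^2$ is bounded in terms of the exit time from the strip $\{0<x<x_aR\}$. Summing over $j$, we obtain
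$$\E u^{\lambda_k\vee\lambda_\nu}(Z_\tau)\geq u^{\lambda_k}(1)-C_R/n.$$
By monotonicity and continuity in $\lambda$, it follows that
\begin{equation}\label{almost}
\E u^{\lambda\vee\lambda_\nu}(Z_\tau)\geq u^{\lambda\vee\lambda_0}(1)-o(1)\qquad\text{as }n\to\infty,
\end{equation}
uniformly for $0<\lambda\leq R$.

\smallskip

\emph{Step 3. Proof of} (c). Integrate \eqref{almost} over $(0,R)$ against $p\lambda^{p-1}d\lambda$. Since $u(1/\lambda)=a+b/\lambda+O(\lambda^{-p})$, the right-hand side gives at least
$$paR+pb\log R-C-o(1),$$
with $C$ independent of $R$ and $n$.

On $\Gamma^c$ the integral on the left equals $R^pu^R(Z_\tau)\leq LR$. By \eqref{surv}, this event contributes at most $L/x_L$. On $\Gamma$ we have
$$u^{\lambda\vee\lambda_\nu}(Z_\tau)=\min\{W,u^\lambda(iY_\tau)\}\leq\min\{W,a(\lambda^p-|Y_\tau|^p)_+^{-1/q}\}$$
and $R^p\geq(a/W)^q$. By \eqref{ident}, the integral is then at most $W|Y_\tau|^p+paR-(p-1)a^qW^{1-q}$. Altogether,
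$$\E\big[W|Y_\tau|^p-(p-1)a^qW^{1-q};\Gamma\big]\geq pb\log R-C-L/x_L-o(1).$$
Since $b>0$, this is positive if we choose first $R$ and then $n$ large enough.
\end{proof}

\subsection{Proof of \eqref{lower}}
An \emph{analytic disc} in a domain $\Omega\subset\mathbb C^N$ is a holomorphic map $h$ from a neighborhood of the closed unit disc into $\Omega$. Poletsky's theorem \cite{Po} (see also \cite{BS}) states that, for $V$ continuous on $\Omega$, the function
\begin{equation}\label{pol}
\mathbb B(\zeta)=\sup\Big\{\frac1{2\pi}\int_0^{2\pi}V(h(e^{it}))\,dt:\ h\text{ is an analytic disc in }\Omega,\ h(0)=\zeta\Big\}
\end{equation}
is either plurisuperharmonic or identically $+\infty$.

For $A>1$, let $K=K(A)$ be the supremum of $\|Tf\|_{L^p(w)}/\|f\|_{L^p(w)}$ on the circle, over smooth positive weights with $[w]_p^{q-1}\leq A$ and smooth real $f\neq0$ of mean zero. It is finite by \eqref{upper}. We will show that
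\begin{equation}\label{goal}
\liminf_{A\to\infty}K(A)/A\geq\kappa_p.
\end{equation}

\smallskip

\emph{Step 1. The abstract Bellman function.} For $(F,\mathcal W,\mathcal S)\in\mathbb C^3$ write $w=\re\mathcal W$ and $\sigma=\re\mathcal S$; here $w$ and $\sigma$ are independent variables. Let
$$\Omega=\{w>0,\ 1<w^{q-1}\sigma<A\},\qquad V=w\big(|\im F|^p-K^p|\re F|^p\big),$$
and define $\mathbb B$ by \eqref{pol}. Then $\mathbb B\geq V$, and $\mathbb B$ depends only on $(F,w,\sigma)$. By scaling,
$$\mathbb B(sF,tw,t^{1-q}\sigma)=|s|^pt\,\mathbb B(F,w,\sigma),\qquad s\in\R\setminus\{0\},\ t>0.$$
As a function of $\im F$, $\mathbb B$ is a supremum of convex functions. It is also even, as one sees by replacing $h(z)$ with $\overline{h(\bar z)}$. Therefore
\begin{equation}\label{even}
\mathbb B(F,w,\sigma)\geq\mathbb B(\re F,w,\sigma).
\end{equation}

Given an analytic disc in $\Omega$, the weight $w=\re\mathcal W$ on $\mathbb T$ satisfies $w^{1-q}<\re\mathcal S$. Hence $\mathcal P(w^{1-q})\leq\re\mathcal S$ in the disc, and $[w]_p^{q-1}\leq A$. If moreover $F(0)=0$, then $\re F$ has mean zero and $\im F=T(\re F)$. So $\mathbb B(0,w,\sigma)\leq0$, and $\mathbb B$ is plurisuperharmonic.

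The mean value inequality on the circle $|F|=1$, together with \eqref{even} and the scaling, gives $\mathbb B(1,w,\sigma)\leq0$. Consequently, for each $\rho\in(1,A)$ there is $\eta(\rho)\in[0,\infty)$ such that
\begin{equation}\label{level}
\mathbb B(s,w,\sigma)=-\eta(\rho)\,s^p\sigma^{1-p}\qquad\text{if }s>0\text{ and }w^{q-1}\sigma=\rho.
\end{equation}

\smallskip

\emph{Step 2. A martingale in $\Omega$.} Fix $a<a_p$ and $\e>0$, and take $\tau$, $W$, $\Gamma$ from Lemma \ref{block}. Put
$$A_0=A/(1+\e),\qquad G=(1+\e)W^{1-q}1_\Gamma,\qquad\mu=\E G.$$
Let $w_t$, $\sigma_t$, $f_t$ be the martingales with terminal values
$$w_\tau=W1_\Gamma+\theta W1_{\Gamma^c},\qquad\sigma_\tau=A_0X_\tau+G,\qquad f_\tau=A_0X_\tau+G/q.$$
The number $\theta$ is chosen as follows. Let $\alpha=\E[W;\Gamma]>0$ and $\gamma=\E[W;\Gamma^c]$. By Lemma \ref{block}(b), $\alpha+\gamma\leq1$. For large $A$ we may set
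$$\theta=\frac{k\alpha}{1-k\gamma},\qquad k=(1+\mu/A_0)^{p-1}.$$
Then $\theta=kw_0$. Hence the quantity $w^{q-1}\sigma$ has the same value $\rho=\theta^{q-1}A_0$ at time $0$ and, on $\Gamma^c$, at time $\tau$. Also, $\theta\to\alpha/(1-\gamma)\in(0,1]$ as $A\to\infty$.

For large $A$ we have $\sigma_\tau\geq(1+\e)w_\tau^{1-q}$. By Jensen's inequality and Lemma \ref{block}(a), (b),
$$1+\e\leq w_t^{q-1}\sigma_t\leq\max\{1,\theta\}^{q-1}A_0+C,\qquad t\leq\tau,$$
with $C$ independent of $A$. The right-hand side is smaller than $A$ when $A$ is large.

Add to each of the three martingales $i$ times its conjugate with respect to $Z$. We obtain a process $(F,\mathcal W,\mathcal S)$ in $\Omega$ whose coordinates are stochastic integrals against $dZ$. By It\^o's formula, a smooth plurisuperharmonic function of such a process is a local supermartingale. The mollifications of $\mathbb B$ increase to $\mathbb B$, and $\mathbb B\geq V$ is bounded from below along the process. So localization, Fatou's lemma and lower semicontinuity give
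\begin{equation}\label{sm}
\mathbb B(f_0,w_0,\sigma_0)\geq\E\,\mathbb B(F_\tau,w_\tau,\sigma_\tau).
\end{equation}

\smallskip

\emph{Step 3. Proof of \eqref{goal}.} We have $f_0=A_0+\mu/q$ and $\sigma_0=A_0+\mu$. By Young's inequality,
$$f_0^p\sigma_0^{1-p}\geq pf_0-(p-1)\sigma_0=A_0.$$
In view of \eqref{level}, the left-hand side of \eqref{sm} is at most $-\eta(\rho)A_0$. On $\Gamma^c$ we have $f_\tau=\sigma_\tau=A_0X_\tau$. By \eqref{even} and \eqref{level}, this event contributes at least $-\eta(\rho)A_0\,\E X_\tau=-\eta(\rho)A_0$ to the right-hand side. These terms cancel. On $\Gamma$ we use $\mathbb B\geq V$, and arrive at
$$\E[W|\im F_\tau|^p;\Gamma]\leq K^p\,\E[Wf_\tau^p;\Gamma]=\Big(\frac{(1+\e)K}q\Big)^p\,\E[W^{1-q};\Gamma].$$
Now $\im F_\tau-A_0Y_\tau$ is the conjugate of $G/q$, a square integrable variable which does not depend on $A$. Lemma \ref{block}(c) therefore gives
$$(1+\e)K/q\geq A_0\big((p-1)a^q\big)^{1/p}-C.$$
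Letting $A\to\infty$, and then $\e\to0$ and $a\to a_p$, we obtain \eqref{goal}. This proves \eqref{lower} on the circle.

\smallskip

\emph{Step 4. The Euclidean case.} Let $w$ and $f$ be as in the definition of $K$. We may assume that $f$ is a trigonometric polynomial. The weight $w(e^{ix_j})$ on $\R^n$ has harmonic extension $\mathcal Pw(e^{ix_j-t})$, and similarly for the dual weight. So it has the same characteristic as $w$.

Take a nonzero function $\phi$ with $\widehat\phi\in C_c^\infty(\R^n)$. The symbol of $R_j$ is smooth near $le_j$ for each integer $l\neq0$, and equals $-i\operatorname{sgn}l$ at this point. Hence, as $N\to\infty$,
$$\big\|R_j\big[f(e^{ix_j})\phi(x/N)\big]-(Tf)(e^{ix_j})\phi(x/N)\big\|_{L^p(\R^n)}=o(N^{n/p}).$$
The weight is bounded and periodic. It follows that the ratio of the weighted norms of $R_j[f(e^{ix_j})\phi(x/N)]$ and $f(e^{ix_j})\phi(x/N)$ tends to $\|Tf\|_{L^p(w)}/\|f\|_{L^p(w)}$. This completes the proof of Theorem \ref{main}.\qed

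\section{On the size of $\kappa_p$}
We prove Theorem \ref{size}, keeping the convention $1<p<2$. Put $\e=p-1$. By \eqref{defk}, \eqref{alow} and the inequality $p^q\geq e$,
$$\kappa_q\geq\frac{2q}\pi\Big(\frac p{1+\e/q}\Big)^q\geq\frac{2q}\pi\,e^{1-\e}\geq\frac{2e}\pi\,q(1-\e)\geq\frac{2e}\pi(q-2).$$

For the reverse estimate, let $\e$ be small, $a=a_p$ and $u=u_a$. Put
$$h=2\e\log(1/\e),\qquad\gamma=\frac1{(1-h)^2\,q\sin(\pi\e/2)},\qquad\rho=(\e/\gamma)^{1/p}.$$
Then $\gamma=\frac2\pi(1+O(h))$ and $\rho\sim\pi\e/2$. In the rectangle $\{0<x<\rho,\ |y|<h\}$ consider the harmonic function
$$m(z)=a(1-\gamma\re z^p).$$
On the left side we have $m(iy)=a\big(1+(1-h)^{-2}|y|^p/q\big)\geq ag(y)$. Since $\re z^p\leq x^p$, we also have $m\geq a(1-\e)$ in the whole rectangle.

Suppose that $d=a(1-\e)-\rho^{-\e}$ is positive. The subharmonic function $u-m+xd/\rho$ is at most $0$ on the vertical sides and at most $x^{-\e}$ on the horizontal ones. So it is majorized by the harmonic function with these boundary values,
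$$\omega(z)=\sum_{l\geq1}c_l\sin\frac{l\pi x}\rho\cdot\frac{\cosh(l\pi y/\rho)}{\cosh(l\pi h/\rho)},\qquad|c_l|\leq\frac{2\rho^{-\e}}{1-\e}.$$
Both functions vanish at $0$. Comparing their derivatives there and using \eqref{defa}, we get
$$d\leq\rho\,\partial_x\omega(0)\leq C\rho^{-\e}e^{-\pi h/\rho}\leq\rho^{-\e}\e^3.$$
Thus, whatever the sign of $d$, we have $a\leq\rho^{-\e}(1+\e^3)/(1-\e)$. Consequently
$$\kappa_q=q\e^{1/p}a^{1/\e}\leq eq\gamma^{1/p}(1+O(\e))=\frac{2e}\pi\,q+O(\log q).\qed$$

\section{On the origin of the special function}
This section is informal, and nothing above depends on it.

\smallskip

\emph{Step 1. The limiting inequality.} As in \cite{GJOW}, we expect the norm to be the product of Doob's constant $q$ and a testing constant, which measures the action of $T$ on $\sigma$. Put $X=\Sigma/A$. The $A_p$ condition becomes $W\leq X^{1-p}$, and the terminal value $X=W^{1-q}/A$ tends to $0$ as $A\to\infty$. In the limit we are asking for the least $S$ with
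$$\E W|Y|^p\leq S\,\E W^{1-q}+\text{(initial terms)},$$
where $X+iY$ is conformal, stays in the region $W\leq X^{1-p}$, and ends on the imaginary axis.

\smallskip

\emph{Step 2. The form of the Bellman function.} The Bellman function of this problem is concave in $w$. It is therefore a superposition of functions $\min\{w,u^\lambda(z)\}$, up to a term independent of $w$. Homogeneity suggests $u^\lambda(z)=\lambda^{1-p}u(z/\lambda)$. The required boundary values $w|y|^p-Sw^{1-q}$ then force $u(iy)=ag(y)$, by \eqref{ident}.

Each building block gives a supermartingale provided $u$ is harmonic wherever it lies below $\psi$. This is the obstacle problem. A linear term $bx$ in the expansion of $u$ at $0$ makes the integral over $\lambda$ diverge logarithmically. For $b>0$ this divergence produces the example of Lemma \ref{block}, so the critical case is $b=0$.

\smallskip

\emph{Step 3. The exponent $2$.} The error term in \eqref{key} comes from the variation of $f/\sigma$ and has order $A^{p-1}$. It reflects the testing condition for the adjoint operator. For $p<2$ it is negligible in comparison with $A$. For $p=2$ the two terms have the same order, and our argument does not separate them.

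\begin{thebibliography}{99}
\bibitem{AY} J. Az\'ema and M. Yor, \emph{Une solution simple au probl\`eme de Skorokhod}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 90--115.
\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. 80 (1995), 575--600.
\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992), 585--608.
\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993), 253--272.
\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.
\bibitem{DPS} K. Domelevo, S. Petermichl and K. A. \v Skreb, \emph{Continuous sparse domination and dimensionless weighted estimates for the Bakry Riesz vector}, arXiv:2211.10762.
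\bibitem{DPW} K. Domelevo, S. Petermichl and J. Wittwer, \emph{A linear dimensionless bound for the weighted Riesz vector}, arXiv:1501.07880.
\bibitem{Fr} A. Friedman, \emph{Variational principles and free-boundary problems}, Wiley, 1982.
\bibitem{GJOW} T. Ga\l\k azka, Y. Jiao, A. Os\k ekowski and L. Wu, \emph{Sharp weighted estimates for the multilinear maximal operator}, arXiv:2610.09515.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GV} R. F. Gundy and N. Th. Varopoulos, \emph{Les transformations de Riesz et les int\'egrales stochastiques}, C. R. Acad. Sci. Paris S\'er. A-B 289 (1979), A13--A16.
\bibitem{HV} B. Hollenbeck and I. E. Verbitsky, \emph{Best constants for the Riesz projection}, J. Funct. Anal. 175 (2000), 370--392.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
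\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012), 1473--1506.
\bibitem{IM} T. Iwaniec and G. Martin, \emph{Riesz transforms and related singular integrals}, J. Reine Angew. Math. 473 (1996), 25--57.
\bibitem{Os1} A. Os\k ekowski, \emph{Inequalities for dominated martingales}, Bernoulli 13 (2007), 54--79.
\bibitem{Os} A. Os\k ekowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. 42 (2017), 889--904.
\bibitem{Pe} S. Petermichl, \emph{The sharp bound for the Hilbert transform on weighted Lebesgue spaces in terms of the classical $A_p$ characteristic}, Amer. J. Math. 129 (2007), 1355--1375.
\bibitem{PW} S. Petermichl and J. Wittwer, \emph{A sharp estimate for the weighted Hilbert transform via Bellman functions}, Michigan Math. J. 50 (2002), 71--87.
\bibitem{Pi} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.
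\bibitem{Po} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1, Amer. Math. Soc., 1991, 163--171.
\end{thebibliography}

\end{document}
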